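\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[breaklinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\sign}{\operatorname{sign}}

\title[Tautological rings modulo nilpotent elements]
{Tautological rings modulo nilpotent elements:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Galatius, Grigoriev and Randal-Williams computed the tautological ring of
$\#^g S^n\times S^n$ modulo its nilradical, for $n$ odd. We give a short proof
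of their theorem. It rests on the Leray--Hirsch theorem, the signature theorem,
and the fact that a rational cohomology class of odd degree has square zero.
\end{abstract}

\maketitle

\section{Introduction}

Fix a closed connected oriented smooth manifold $M$ of dimension $2n$, and take
all cohomology with rational coefficients. A fibre bundle $\pi:E\to B$ with fibre
$M$ and structure group $\Diff^+(M)$ has an oriented vertical tangent bundle
$T_\pi$, and a natural $H^*(B)$-linear fibre integration map
$\pi_!:H^*(E)\to H^{*-2n}(B)$. Each element $c$ of
\[
H^*(BSO(2n))=\QQ[p_1,\ldots,p_n,e]/(e^2-p_n)
\]
thus gives a \emph{generalised Miller--Morita--Mumford class}
\[
\kappa_c=\pi_!(c(T_\pi))\in H^*(B).
\]
The \emph{tautological ring} $R^*(M)$ is the subalgebra of $H^*(B\Diff^+(M))$
generated by these classes for the universal bundle. Since rational homology is
carried by closed oriented manifolds, a polynomial in the $\kappa_c$ is zero in
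$R^*(M)$ exactly when it vanishes on all smooth bundles over such manifolds; this
is the form in which the definition appears in \cite{GGR}.

Put $W_g=\#^g S^n\times S^n$, with $W_0=S^{2n}$, and let $\sqrt0$ denote the
nilradical of a ring. The purpose of this paper is to give a short proof of the
following theorem of Galatius, Grigoriev and Randal-Williams
\cite[Theorem 1.1]{GGR}.

\begin{theorem}\label{thm:main}
For odd $n$, the ring $R^*(W_g)/\sqrt0$ is
\begin{enumerate}[(i)]
\item the polynomial ring on $\kappa_{ep_1},\ldots,\kappa_{ep_n}$ if $g=0$,
\item the field $\QQ$ if $g=1$,
\item the polynomial ring on $\kappa_{ep_1},\ldots,\kappa_{ep_{n-1}}$ if $g>1$.
\end{enumerate}
\end{theorem}

The argument also recovers their refinement of (i), in which $n$ is arbitrary and
the nilradical is not divided out; see Section~\ref{sec:zero}.

We shall work mostly with bundles having a section $s:B\to E$. For these we
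abbreviate $s^*(c(T_\pi))\in H^*(B)$ to $c$, and the classes $c$ and $\kappa_c$
together generate a subalgebra $R^*(M,\star)$ of $H^*(B\Diff^+(M,\star))$. The
same proof computes this ring modulo nilpotents, recovering
\cite[Theorem 1.2]{GGR} for $g\geq1$ (for $g=0$ see Section~\ref{sec:zero}). We
write $\chi=2-2g$, the Euler characteristic of $W_g$ when $n$ is odd.

\begin{theorem}\label{thm:pointed}
Suppose that $n$ is odd and $g\geq1$. Then $R^*(W_g,\star)/\sqrt0$ is the
polynomial ring on $p_1,\ldots,p_{n-1}$, and in it $e=0$ and $\kappa_{ec}=\chi c$
for every $c$. If $g>1$, the natural map from $R^*(W_g)/\sqrt0$ to this ring is an
isomorphism.
\end{theorem}

The idea is as follows. To test whether a tautological class is nilpotent, we may
assume that the bundle has a section and that its monodromy is homologically
trivial. Then $H^*(E)$ is free over $H^*(B)$, on the class $1$, one class of
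degree $2n$, and $2g$ classes of odd degree. When an even-degree class is expanded
in this basis, the last $2g$ coefficients have odd degree, and so are nilpotent.
Hence an even-degree class with zero fibre integral comes from the base, up to
nilpotents. By the signature theorem this applies to the Hirzebruch
$\LL$-classes, so all polynomials in the Pontrjagin classes come from the base up
to nilpotents. This determines every $\kappa_c$ at once.

\subsection{Earlier work}
The proof in \cite{GGR} starts from a theorem of Grigoriev \cite{Gri}: if $a$ and
$b$ have even degree and $\pi_!(a)=\pi_!(b)=0$, then $\pi_!(ab)$ is nilpotent. It
extends this, by an auxiliary fibration, to classes with nilpotent fibre
integrals, and combines it with further relations from \cite{Gri} and with
Atiyah's signature theorem for families \cite{Ati}. Algebraic independence comes
from an equivariant handlebody and a finiteness theorem of Venkov. The nilpotence
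of $e$ in $R^*(W_1,\star)$ has a separate proof, using fibrewise
Spanier--Whitehead duality and Sullivan's theorem on mapping class groups.
Randal-Williams \cite{RW} later reproved and generalised Grigoriev's theorem, in a
framework of parametrised spectra and Schur functors, after which the deduction of
relations follows \cite{Gri,GGR}. The proof below uses none of these results.

Several of its ideas are borrowed. The use of $\LL$-classes, of the finite
rational cohomological dimension of arithmetic groups, and of compact group
actions is taken from \cite{GGR}. In particular Lemma~\ref{lem:torelli} is a
simpler version of the argument in \cite[Section 5.2]{GGR}. Torus actions are used
for lower bounds in \cite{RW}, where Section 2.2 also uses a Leray--Hirsch basis
for fibres with only even cohomology. The basis in Section~\ref{sec:relations} is
that of Kupers and Randal-Williams \cite{KR}. Following the work of Morita
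\cite{Mor} and Kawazumi--Morita \cite{KM} on surfaces, they express tautological
classes on Torelli groups through products of twisted classes. Anticommutativity
in odd degrees is also the source of Grigoriev's relations. What is added here is
the observation that, after the reductions of Section~\ref{sec:reductions}, one
can simply discard the odd-degree classes of the base, and that the whole
computation then takes a few lines.

\section{Homologically trivial bundles with a section}\label{sec:reductions}

From now on $n$ is odd, except in Section~\ref{sec:zero}. Base spaces are
connected, and are replaced by CW models where necessary. We call a $W_g$-bundle
\emph{homologically trivial} if the fundamental group of its base acts trivially
on $H^*(W_g)$.

\subsection{Two reductions}
The total space of the universal $W_g$-bundle is a model for
$B_\star=B\Diff^+(W_g,\star)$, and its projection $q:B_\star\to B\Diff^+(W_g)$
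induces the natural map $R^*(W_g)\to R^*(W_g,\star)$.

\begin{lemma}\label{lem:section}
The map $R^*(W_g)/\sqrt0\to R^*(W_g,\star)/\sqrt0$ is injective.
\end{lemma}

\begin{proof}
It is enough to show that any $x\in R^*(W_g)$ with $q^*x=0$ is nilpotent. For
every $c$ we have $x\kappa_c=q_!(q^*x\cdot c(T_q))=0$. The degree zero part of $x$
vanishes, so $x$ lies in the ideal generated by the $\kappa_c$. Hence $x^2=0$.
\end{proof}

The group $\pi_1(B_\star)$ acts on $H^n(W_g;\ZZ)$ preserving the skew-symmetric
intersection form. Let $\Gamma\leq\Sp_{2g}(\ZZ)$ be the image of this action, and
let $\widetilde B\to B_\star$ be the covering space corresponding to its kernel.
The universal bundle pulls back to a homologically trivial bundle with section
over $\widetilde B$.

\begin{lemma}\label{lem:torelli}
A class in $H^*(B_\star)$ whose pullback to $\widetilde B$ is nilpotent is itself
nilpotent.
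\end{lemma}

\begin{proof}
The matrices in $\Gamma$ congruent to the identity modulo $3$ form a torsion-free
subgroup of finite index. It acts freely and properly on the contractible manifold
$\Sp_{2g}(\RR)/U(g)$, of dimension $d=g(g+1)$. By transfer, $H^i(\Gamma;V)=0$ for
all $i>d$ and all $\QQ[\Gamma]$-modules $V$ (see \cite[Chapter VIII]{Bro}).
The multiplicative Serre filtration $F^\bullet$ of $H^*(B_\star)$ associated to the
fibration
\[
\widetilde B\longrightarrow B_\star\longrightarrow B\Gamma
\]
therefore has $F^{d+1}=0$. The kernel of pullback to $\widetilde B$ is $F^1$, so
each of its elements has vanishing $(d+1)$st power.
\end{proof}

\subsection{The Hirzebruch classes}
Let $\LL_i\in H^{4i}(BSO(2n))$ be the Hirzebruch classes. The coefficient of $p_i$
in the $i$th Hirzebruch polynomial is non-zero \cite[Problem 19-C]{MS}, so by
induction every $p_i$ is a polynomial in the $\LL_j$.

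We need two classical theorems on the signature, which is taken to be zero in
dimensions not divisible by $4$. The first is Hirzebruch's formula
$\sign(X)=\langle\LL_i(TX),[X]\rangle$ for a closed oriented smooth $4i$-manifold
$X$ \cite[Theorem 19.4]{MS}. The second is due to Chern, Hirzebruch and Serre
\cite{CHS}: if $F\to X\to N$ is a bundle of closed connected compatibly oriented
manifolds and $\pi_1(N)$ acts trivially on $H^*(F)$, then
$\sign(X)=\sign(N)\sign(F)$. Together they have the following well-known
consequence.

\begin{lemma}\label{lem:signature}
A homologically trivial $W_g$-bundle $\pi:E\to B$ has $\kappa_{\LL_i}=0$ for all
$i\geq1$.
\end{lemma}

\begin{proof}
Rational framed bordism agrees with rational homology. So it suffices to evaluate
$\kappa_{\LL_i}$ on maps $f:N\to B$, where $N$ is a closed connected stably
parallelised manifold of dimension $4i-2n$. The bundle $f^*E\to N$ may be taken to
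be smooth. Its total space $X$ has tangent bundle stably isomorphic to the
vertical tangent bundle, so
\[
\langle f^*\kappa_{\LL_i},[N]\rangle=\langle\LL_i(TX),[X]\rangle
=\sign(X)=\sign(N)\sign(W_g)=0.\qedhere
\]
\end{proof}

\section{Relations modulo odd classes}\label{sec:relations}

In this section $\pi:E\to B$ is a homologically trivial $W_g$-bundle with a
section $s$. We regard $H^*(E)$ as an $H^*(B)$-algebra, and omit $\pi^*$ from the
notation.

Let $J\subset H^*(B)$ be the ideal generated by the classes of odd degree. These
classes anticommute and have square zero, so an element of the ideal generated by
$k$ of them has vanishing $(k+1)$st power. Thus \emph{every element of $J$ is
nilpotent}. We use $\equiv$ for congruence modulo $J$ in $H^*(B)$, and modulo
$J\cdot H^*(E)$ in $H^*(E)$. Congruences may be multiplied, and they are preserved
by $\pi_!$ because it is $H^*(B)$-linear.

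We next choose a basis of $H^*(E)$. The normal bundle of the section is
$s^*T_\pi$, and extending its Thom class by zero gives a class $\nu\in H^{2n}(E)$.
This restricts to the orientation class of each fibre, and satisfies
\begin{equation}\label{eq:nu}
s^*\nu=e,\qquad \pi_!(\nu x)=s^*x\quad\text{for }x\in H^*(E).
\end{equation}
(The second formula holds as $x$ and $s^*x$ agree on a tubular neighbourhood of
the section.) The pair $(W_g,\star)$ has no cohomology below degree $n$, so the
Serre spectral sequence of the pair $(E,s(B))$ gives
\[
H^n(E,s(B))\cong H^n(W_g)^{\pi_1(B)}=H^n(W_g).
\]
Any basis of $H^n(W_g)$ therefore lifts to classes $a_1,\ldots,a_{2g}\in H^n(E)$
with $s^*a_i=0$. When $g\geq1$ we choose it so that $\pi_!(a_1a_2)=1$. The classes
\[
1,\ a_1,\ \ldots,\ a_{2g},\ \nu
\]
restrict to a basis of the cohomology of each fibre. By the Leray--Hirsch theorem
\cite[Theorem 4D.1]{Hat}, they form a basis of $H^*(E)$ over $H^*(B)$.

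\begin{lemma}\label{lem:key}
If $x\in H^*(E)$ has even degree and $\pi_!(x)=0$, then $x\equiv s^*x$.
\end{lemma}

\begin{proof}
Write $x=u+\sum_i t_ia_i+v\nu$ with homogeneous coefficients in $H^*(B)$. The
classes $\pi_!(1)$ and $\pi_!(a_i)$ have negative degree, so applying $\pi_!$
gives $v=0$. Applying $s^*$ then gives $u=s^*x$. Each $t_i$ has odd degree
$|x|-n$, so lies in $J$.
\end{proof}

\begin{proposition}\label{prop:relations}\mbox{}
\begin{enumerate}[(i)]
\item For every polynomial $P$ in $p_1,\ldots,p_n$ we have $\kappa_P\equiv0$ and
$\kappa_{eP}\equiv\chi P$.
\item If $g\geq1$ then $e\equiv0$, and hence $p_n=e^2\equiv0$, in $H^*(B)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The $c\in H^*(BSO(2n))$ for which $c(T_\pi)\equiv s^*(c(T_\pi))$ form a
subalgebra. It contains each $\LL_i$, by Lemmas~\ref{lem:signature}
and~\ref{lem:key}, and so it contains $P$. Therefore
\[
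\kappa_P\equiv P\cdot\pi_!(1)=0,\qquad
\kappa_{eP}\equiv P\cdot\pi_!(e(T_\pi))=\chi P.
\]

(ii) The class $w=a_1a_2$ has $\pi_!(w)=1$ and $s^*w=0$, and $w^2=0$ because the
$a_i$ have odd degree. As $\pi_!(\nu-w)=0$, Lemma~\ref{lem:key} gives
$\nu-w\equiv s^*(\nu-w)=e$. Multiplying by $w$, integrating, and using
\eqref{eq:nu}, we find
\[
e=\pi_!(ew)\equiv\pi_!(\nu w)-\pi_!(w^2)=s^*w=0.\qedhere
\]
\end{proof}

Applying this to the bundle over $\widetilde B$, and then using
Lemma~\ref{lem:torelli}, gives all the relations we need.

\begin{corollary}\label{cor:relations}
In $R^*(W_g,\star)/\sqrt0$ we have $\kappa_P=0$ and $\kappa_{eP}=\chi P$ for all
$P\in\QQ[p_1,\ldots,p_n]$. If $g\geq1$ we also have $e=0$ and $p_n=0$.\qed
\end{corollary}

\section{Independence of the Pontrjagin classes}\label{sec:independence}

Set $r=n$ if $g=0$, and $r=n-1$ if $g\geq1$. Let the torus $T=(S^1)^r$ act on
$V=\CC^r\oplus\RR^{2n-2r}$, coordinatewise on the first summand and trivially on
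the second.

\begin{lemma}\label{lem:action}
There is a smooth action of $T$ on $W_g$ having a fixed point with tangent
representation $V$.
\end{lemma}

\begin{proof}
For $g=0$, take the unit sphere in $V\oplus\RR$. For $g\geq1$, write $n=2m+1$ and
view $S^n$ as the unit sphere in $\CC^m\oplus\RR^2$. Then
$T=(S^1)^m\times(S^1)^m$ acts on $S^n\times S^n$ with fixed set $S^1\times S^1$,
and the tangent representation at each fixed point is $V=\CC^{2m}\oplus\RR^2$.

Each fixed point has arbitrarily small invariant neighbourhoods equivariantly
diffeomorphic to the unit disc of $V$. The diffeomorphism can be given either
orientation, since a reflection of $\RR^2$ commutes with $T$. We may therefore
form the oriented connected sum of $g$ copies of $S^n\times S^n$ equivariantly,
along disjoint discs of this kind. If the discs are small, some of the original
fixed points lie outside them.
\end{proof}

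\begin{proposition}\label{prop:independence}
The classes $p_1,\ldots,p_r$ are algebraically independent in the ring
$R^*(W_g,\star)/\sqrt0$.
\end{proposition}

\begin{proof}
The Borel construction of this action is a $W_g$-bundle over $BT$. The fixed point
gives a section $s$ with $s^*T_\pi=ET\times_TV$. Since
$H^*(BT)=\QQ[x_1,\ldots,x_r]$ is reduced, evaluation on this bundle defines a
homomorphism
\[
R^*(W_g,\star)/\sqrt0\longrightarrow\QQ[x_1,\ldots,x_r].
\]
It sends $p_1,\ldots,p_r$ to the elementary symmetric polynomials in
$x_1^2,\ldots,x_r^2$, which are algebraically independent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:section} we may identify $R^*(W_g)/\sqrt0$ with the subalgebra
of $R^*(W_g,\star)/\sqrt0$ generated by the $\kappa_c$. Every $c$ has the form
$Q+eP$ with $P,Q\in\QQ[p_1,\ldots,p_n]$, and then $\kappa_c=\chi P$ by
Corollary~\ref{cor:relations}. If $g=1$ then $\chi=0$, and the subalgebra is
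$\QQ$. Otherwise $\chi\neq0$, and the subalgebra is generated by the classes
$\kappa_{ep_i}=\chi p_i$ for $1\leq i\leq n$, of which the last is zero when
$g>1$. The classes with $i\leq r$ are algebraically independent by
Proposition~\ref{prop:independence}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pointed}]
By Corollary~\ref{cor:relations}, the ring $R^*(W_g,\star)/\sqrt0$ has $e=0$ and
is generated by $p_1,\ldots,p_{n-1}$. These are algebraically independent by
Proposition~\ref{prop:independence}. For $c=Q+eP$ as above,
\[
\kappa_{ec}=\kappa_{eQ}+\kappa_{p_nP}=\chi Q=\chi c.
\]
If $g>1$ then $p_i=\kappa_{ep_i}/\chi$, so the injection of
Lemma~\ref{lem:section} is onto.
\end{proof}

\section{Addenda}

\subsection{The sphere}\label{sec:zero}
Let $g=0$, and let $n$ be of either parity. Then no nilpotent elements need be
discarded at any stage. The map $q^*$ is injective, because
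$q_!(q^*x\cdot e(T_q))=2x$. Every bundle is homologically trivial, so
$\widetilde B=B_\star$, and Lemma~\ref{lem:signature} holds as $\sign(S^{2n})=0$.
There are no classes $a_i$, so the congruences of Lemma~\ref{lem:key} and
Proposition~\ref{prop:relations}\,(i) are equalities. Finally,
Section~\ref{sec:independence} does not use the parity of $n$ when $g=0$. Hence
\[
R^*(S^{2n})=\QQ[\kappa_{ep_1},\ldots,\kappa_{ep_n}]
\]
is a polynomial ring for every $n$, as was first shown in
\cite[Section 5.3]{GGR}.

We also see that $R^*(S^{2n},\star)$ is generated by $p_1,\ldots,p_{n-1}$ and $e$.
It is polynomial on these classes, as $H^*(BSO(2n))\to H^*(BT)$ is injective. In
particular $e$ is not nilpotent, although $\kappa_{e^2}=0$. So the hypothesis
$g\geq1$ in Theorem~\ref{thm:pointed} is necessary, and it should be read into
parts (i) and (ii) of \cite[Theorem 1.2]{GGR}; compare \cite[Remark 4.2]{GGR}.

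\subsection{Fixing a disc}
Let $R^*(W_g,D^{2n})$ be the image of $R^*(W_g,\star)$ in the cohomology of
$B\Diff^+(W_g,D^{2n})$. Over this space $s^*T_\pi$ is trivial, so $e$ and the
$p_i$ vanish. For odd $n$, Corollary~\ref{cor:relations} then gives
$R^*(W_g,D^{2n})/\sqrt0=\QQ$, which is \cite[Corollary 1.3]{GGR}. The finite
generation of the tautological rings before dividing by the nilradical, treated in
\cite{Gri,GGR,RW}, is a separate question. We have neither used nor reproved those
results.

\begin{thebibliography}{GGR17}

\bibitem[Ati69]{Ati}
M.~F. Atiyah, \emph{The signature of fibre-bundles}, Global Analysis (Papers in
Honor of K.~Kodaira), Univ. Tokyo Press, 1969, 73--84.

\bibitem[Bro82]{Bro}
K.~S. Brown, \emph{Cohomology of groups}, Graduate Texts in Mathematics 87,
Springer, 1982.

\bibitem[CHS57]{CHS}
S.~S. Chern, F.~Hirzebruch and J.-P. Serre, \emph{On the index of a fibered
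manifold}, Proc. Amer. Math. Soc. \textbf{8} (1957), 587--596.

\bibitem[GGR17]{GGR}
S.~Galatius, I.~Grigoriev and O.~Randal-Williams, \emph{Tautological rings for
high-dimensional manifolds}, Compos. Math. \textbf{153} (2017), 851--866.
Statements and numbering are cited from the preprint arXiv:1511.06445.

\bibitem[Gri17]{Gri}
I.~Grigoriev, \emph{Relations among characteristic classes of manifold bundles},
Geom. Topol. \textbf{21} (2017), 2015--2048.

\bibitem[Hat02]{Hat}
A.~Hatcher, \emph{Algebraic topology}, Cambridge University Press, 2002.

\bibitem[KM96]{KM}
N.~Kawazumi and S.~Morita, \emph{The primary approximation to the cohomology of
the moduli space of curves and cocycles for the stable characteristic classes},
Math. Res. Lett. \textbf{3} (1996), 629--641.

\bibitem[KR20]{KR}
A.~Kupers and O.~Randal-Williams, \emph{On the cohomology of Torelli groups},
Forum Math. Pi \textbf{8} (2020), e7; arXiv:1901.01862.

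\bibitem[MS74]{MS}
J.~W. Milnor and J.~D. Stasheff, \emph{Characteristic classes}, Annals of
Mathematics Studies 76, Princeton University Press, 1974.

\bibitem[Mor96]{Mor}
S.~Morita, \emph{A linear representation of the mapping class group of orientable
surfaces and characteristic classes of surface bundles}, Topology and
Teichm\"uller Spaces, World Scientific, 1996, 159--186.

\bibitem[RW18]{RW}
O.~Randal-Williams, \emph{Some phenomena in tautological rings of manifolds},
Selecta Math. (N.S.) \textbf{24} (2018), 3835--3873; arXiv:1611.03038.

\end{thebibliography}

\end{document}
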